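\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\e{\varepsilon}
\def\l{\lambda}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\allowdisplaybreaks

\begin{document}
\title[Equations with several degenerate weights]{On Stochastic Evolution Equations with Several Degenerate Coercivity Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and uniqueness for forward and backward stochastic evolution equations whose coercivity is a sum of convex functionals of arbitrary growth, each with its own random, degenerate weight. The monotonicity condition is of Osgood type, and the weights need only be integrable along paths. The main tool is that a deterministic chain rule, valid path by path, implies It\^o's formula. We verify this rule under a Wiener type condition on the weights, and for all weights in porous medium and reaction diffusion equations. The rule cannot be omitted: the abstract two-weight theorem of X.~Zhang fails even for a linear deterministic equation. Among the ratios of two weights that are continuous and positive on $[0,T)$, we determine exactly those for which it holds.
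\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cO\subset\R^d$ be bounded and open, and let $(w^1,w^2)$ be a Brownian motion. A model for the equations of this paper is
\begin{equation}\label{model}
\left\{\begin{array}{l}
du=\big(|w^1_t|^a\,\mathrm{div}(|\nabla u|^{p-2}\nabla u)-|w^2_t|^b\beta(u)\big)dt+\varsigma(u)\,dw^1_t,\\
u|_{\partial\cO}=0,\qquad u(0)\in L^2(\cO),
\end{array}\right.
\end{equation}
where $a,b\geq0$, $\beta$ is increasing, and $\varsigma$ need not be Lipschitz. The two dissipative terms degenerate at different random times, so no time change removes both degeneracies.

The variational theory of such equations goes back to Pardoux \cite{Pa} and Krylov--Rozovskii \cite{KR}. Gy\"ongy--Millet \cite{GM} allowed the coercivity constant to depend on time. Zhang \cite[Theorem 3.6]{Z} stated an existence and uniqueness theorem under the coercivity
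\[
\l_1(t,\omega)\|x\|_{V_1}^{q_1}+\l_2(t,\omega)\|x\|_{V_2}^{q_2},\qquad q_1,q_2\geq2,
\]
with two unrelated random weights. The theory has since been extended to locally monotone coefficients by Liu--R\"ockner \cite{LR} and R\"ockner--Shang--Zhang \cite{RSZ}, and to critical nonlinearities by Agresti--Veraar \cite{AV}. These works use a single nondegenerate coercivity. Gy\"ongy--\v{S}i\v{s}ka \cite{GS} proved It\^o's formula in an intersection of Banach spaces, with one time measure common to all of them. Divergence form equations with time dependent Musielak--Orlicz growth are studied in \cite{GWWZ}.

Our first purpose is to find what is needed when there are several weights. We work with a coercivity $\sum_{i=1}^m\l_i(t,\omega)\Phi_i(x)$, where the $\Phi_i$ are convex and may grow arbitrarily fast. In Section 2 we show that It\^o's formula holds as soon as the deterministic chain rule for $|u|_H^2$ holds for almost every path of the weights. We call this condition (C) and give a criterion for it. In Section 3 we prove well-posedness under (C). Compared with \cite{Z}, all exponents $q_i>1$ are allowed, there are no moment assumptions, and the monotonicity coefficient need not be dominated by the weights. The monotonicity may also be local and non-Lipschitz. The result contains the existence and uniqueness theorem of \cite{LR}.

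Our second purpose concerns backward equations. In \cite[Theorem 4.7]{Z} the weights are constant and the growth is polynomial, and \cite[Remark 4.8]{Z} raises the problem of faster growth. In finite dimensions general growth is well understood (cf. \cite{FJ}). Liu--Zhu \cite{LZ} treat locally monotone backward equations under a Lyapunov condition, for terminal values bounded in the smaller space of the triple. In Section 4 we allow square integrable terminal values, random degenerate weights, arbitrary convex growth and a one-sided Osgood condition. This contains \cite[Theorem 4.7]{Z}.

Our third purpose is to show that (C) cannot be left out. In Section 5 we construct two positive self-adjoint operators $L_1,L_2$ and positive weights with $\l_1+\l_2=1$ for which
\[
u'=-(\l_1(t)L_1+\l_2(t)L_2)u
\]
has no continuous solution from a suitable initial value. Thus Theorems 2.1 and 3.6 of \cite{Z} are false as stated. We also prove a sharp result: a continuous ratio $\l_2/\l_1:[0,T)\to(0,\infty)$ guarantees solvability in all spaces if and only if it is monotone up to a multiplicative constant. The idea of turning a vector by many projections onto nearby lines is taken from the work on divergent products of projections \cite{KM,KP}.

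Section 6 verifies (C), for arbitrary weights, for porous medium and reaction diffusion equations. It covers Eq.~\eqref{model} and the spaces used in both applications of \cite{Z}. We do not obtain an explicit description of all measurable weights that satisfy (C) in every space, and we do not treat the two-sided local monotonicity of \cite{RSZ}.

\section{Framework and Preliminaries}

Let $V$ be a separable reflexive Banach space, continuously and densely embedded in a separable Hilbert space $H$, so that $V\subset H\subset V^*$. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $H$, and $\<\cdot,\cdot\>$ for the pairing of $V$ and $V^*$. Fix an orthonormal basis $\{b_k\}\subset V$ of $H$ whose span is dense in $V$. Let $H_n=\mathrm{span}\{b_1,\dots,b_n\}$ and $P_ny=\sum_{k\leq n}\<b_k,y\>b_k$.

Let $W$ be a cylindrical Wiener process in a separable Hilbert space $U$, on a filtered probability space satisfying the usual conditions. The Hilbert--Schmidt norm of $L_2=L_2(U,H)$ is $\|\cdot\|$. Fix $T>0$, and let $\cL$ be the set of progressive $[0,\infty)$-valued processes whose paths are a.s. integrable on $[0,T]$. For processes, ``a.e.'' refers to $dt\times P$.

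We are given strictly positive \emph{weights} $\l_1,\dots,\l_m\in\cL$ and continuous, convex, even functions $\Phi_i:V\to[0,\infty)$ with $\Phi_i(0)=0$ and
\[
|x|+\sum_i\Phi_i(x)\to\infty\quad\text{as }\|x\|_V\to\infty.
\]
Set $\Phi(t,x)=\sum_i\l_i(t)\Phi_i(x)$ on $V$ and $\Phi(t,x)=\infty$ on $H\setminus V$. By reflexivity, $\Phi(t,\cdot)$ is lower semicontinuous on $H$. We often use that $c\,\Phi(t,x)\leq\Phi(t,cx)$ for $c\geq1$. The Moreau envelopes
\[
\Phi^n(t,x)=\inf_{z\in V}\Big(\Phi(t,z)+\frac n2|x-z|^2\Big),\qquad x\in H,
\]
are convex and even, vanish at $0$, have $n$-Lipschitz gradients, and increase to $\Phi$.

Fix $\omega$ and $T'\leq T$. A measurable $u:[0,T']\to H$ has \emph{finite energy} if it is bounded and $\int_0^{T'}\Phi(t,\theta u(t))dt<\infty$ for some $\theta>0$. A measurable $y:[0,T']\to V^*$ is \emph{admissible} if there are $K\geq1$ and $G\in L^1(0,T')$ such that, for a.e. $t$,
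\begin{equation}\label{adm}
|\<x,y(t)\>|\leq\Phi(t,Kx)+G(t)\qquad(x\in V,\ |x|\leq1).
\end{equation}
Both classes are vector spaces. For such $u$ and $y$ we have $\<u,y\>\in L^1$. Also $y\in L^1(0,T';V^*)$, because the $\Phi_i$ are bounded near $0$. The following condition involves neither the noise nor the filtration.

\begin{itemize}
\item[\bf(C)] (Chain rule) For almost every $\omega$ and all $T'\leq T$: if $u$ has finite energy, $y$ is admissible and $u(t)=u(0)+\int_0^ty\,ds$ on $[0,T']$, then
\[
|u(t)|^2=|u(0)|^2+2\int_0^t\<u,y\>ds,\qquad t\leq T'.
\]
\end{itemize}

Let $\sigma\leq T$ be a stopping time. Progressive processes $X,Y,Z$ with values in $H,V^*,L_2$ form an \emph{It\^o triple} on $[0,\sigma]$ if, a.s. on this interval, $X$ has finite energy, $Y$ is admissible, $\|Z\|^2$ is integrable, and
\[
X(t)=X(0)+\int_0^tY\,ds+\int_0^tZ\,dW.
\]
The paths of $X$ are then weakly continuous in $H$.

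An \emph{averaging} assigns to every sequence $(a_n)$ finite convex combinations $\bar a_n=\sum_{k\geq n}\alpha_{nk}a_k$, with fixed deterministic coefficients. The next lemma takes the place of weak compactness in $L^q$ spaces.

\begin{lemma}\label{lim}
Let $X_n,Y_n,Z_n,g_n$ be progressive processes on $[0,\sigma]$ with values in $H,V^*,L_2,[0,\infty)$. Let $X_n$ be continuous, and put $\Sigma_n=\sup_{t\leq\sigma}|X_n(t)|^2$. Assume:
\begin{itemize}
\item[(a)] $d(b_k,X_n)=\<b_k,Y_n\>dt+(b_k,Z_ndW)$ for $k\leq n$;
\item[(b)] $\E\big[\Sigma_n+\int_0^\sigma(g_n+\|Z_n\|^2)dt\big]\leq c$;
\item[(c)] for a.e. $(t,\omega)$, $\Phi^n(t,X_n)\leq g_n$ for all large $n$;
\item[(d)] for every $\e\in(0,1]$ there are $K\geq1$ and $F\in\cL$ such that, for all $n$,
\[
|\<x,Y_n\>|\leq\e g_n+(\Phi(t,Kx)+F)(1+\Sigma_n)\qquad(x\in V,\ |x|\leq1).
\]
\end{itemize}
Then there are an averaging, an It\^o triple $(X,Y,Z)$ and a process $g$ with the following properties. Almost surely, $\bar X_n(t)\rightharpoonup X(t)$ in $H$ for all $t\leq\sigma$. Almost everywhere,
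\[
\bar Y_n\rightharpoonup Y\text{ in }V^*,\qquad \bar Z_n\to Z,\qquad \bar g_n\to g\geq\Phi(t,X).
\]
Finally, $\E\big[\sup_{t\leq\sigma}|X|^2+\int_0^\sigma(g+\|Z\|^2)dt\big]\leq c$.
\end{lemma}

\begin{proof}
By Koml\'os' theorem \cite{Ko}, an $L^1$-bounded sequence of real functions has an averaging that converges a.e. to a finite limit. Apply this to $g_n$, $\Sigma_n$, $\int_0^\sigma g_ndt$ and, with $K,F$ from (d) for $\e=1$, to
\[
\<b_k,Y_n\>/(1+\Phi(t,Kb_k)+F),\qquad k\in\N.
\]
Apply Mazur's lemma in $L^2$ to $X_n(0)$ and $Z_n$. Further averaging preserves convergence, so a diagonal argument gives one averaging for all these sequences. After passing to a subsequence, $\bar X_n(0)\to X(0)$ a.s., $\bar Z_n\to Z$ a.e., and $\int_0^\cdot\bar Z_ndW\to\int_0^\cdot ZdW$ uniformly a.s.

By (d), $\bar Y_n(t,\omega)$ is bounded in $V^*$ for a.e. $(t,\omega)$. Hence it converges weakly to some $Y(t,\omega)$, and (d) shows that $Y$ is admissible. As $\e$ in (d) is arbitrary, for almost every $\omega$ the sequence $\<b_k,\bar Y_n\>$ is uniformly integrable on $[0,\sigma]$. Put $X=X(0)+\int_0^\cdot Yds+\int_0^\cdot ZdW$. By (a), a.s. $(b_k,\bar X_n(t))\to\<b_k,X(t)\>$ for all $k$ and $t$. Since $|\bar X_n(t)|^2\leq\bar\Sigma_n$, we get $X(t)\in H$ and $\bar X_n(t)\rightharpoonup X(t)$.

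For fixed $l$ and large $n$, (c) and convexity give $\Phi^l(t,\bar X_n)\leq\bar g_n$. Letting $n\to\infty$ and then $l\to\infty$ gives $\Phi(t,X)\leq g$. The last assertion follows from Fatou's lemma.
\end{proof}

\begin{theorem}\label{ito}
Assume {\rm(C)}, and let $(X,Y,Z)$ be an It\^o triple on $[0,\sigma]$. Then a.s. $X$ is continuous in $H$ and, for all $t\leq\sigma$,
\begin{equation}\label{itof}
|X(t)|^2=|X(0)|^2+\int_0^t\big(2\<X,Y\>+\|Z\|^2\big)ds+2\int_0^t(X,Z\,dW).
\end{equation}
\end{theorem}

\begin{proof}
For two It\^o triples define the symmetric bilinear expression
\begin{align*}
Q_t(X,X')={}&(X(t),X'(t))-(X(0),X'(0))-\int_0^t(X,Z'dW)-\int_0^t(X',ZdW)\\
&-\int_0^t\big(\<X,Y'\>+\<X',Y\>+(Z,Z')_{L_2}\big)ds.
\end{align*}
We must show that $Q(X,X)=0$. Continuity then follows from weak continuity and the continuity of $|X|$. By stopping, we may assume that $\E\int_0^\sigma\|Z\|^2dt<\infty$.

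\emph{(Step 1)} Suppose $Z=P_nZ$. Then $M=\int_0^\cdot ZdW$ is continuous in $H_n$, so it has finite energy, and (C) applies to $u=X-M$. The terms $|M|^2$ and $(u,M)=\sum_{k\leq n}(u,b_k)(M,b_k)$ are given by the finite dimensional It\^o formula. Adding up yields $Q(X,X)=0$.

\emph{(Step 2)} Let $Z'$ be progressive with $\E\int_0^\sigma\|Z'\|^2dt\leq1$. We claim that there are an It\^o triple $(X',Y',Z')$ and a process $g$ such that
\begin{equation}\label{lift}
\begin{gathered}
\Phi(t,X')\leq g,\qquad|\<x,Y'\>|\leq\Phi(t,x)+g\quad(x\in V),\\
\E\Big[\sup_{t\leq\sigma}|X'|^2+\int_0^\sigma g\,dt\Big]\leq c_0,
\end{gathered}
\end{equation}
where $c_0$ is an absolute constant. Solve in $H$ the Lipschitz equations
\[
dX_n=Y_ndt+Z'dW,\qquad Y_n=-\nabla\Phi^n(t,X_n),\qquad X_n(0)=0,
\]
and put $g_n=-(X_n,Y_n)$. By convexity and evenness,
\[
\Phi^n(t,X_n)\leq g_n,\qquad|(x,Y_n)|\leq\Phi(t,x)+g_n.
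\]
This gives (c) of Lemma \ref{lim} and, on replacing $x$ by $x/\e$, also (d). The identity
\[
|X_n(t)|^2+2\int_0^tg_nds=\int_0^t\|Z'\|^2ds+2\int_0^t(X_n,Z'dW)
\]
and Burkholder's inequality give (b) with an absolute constant. The lemma proves the claim.

\emph{(Step 3)} Given $\e>0$, choose $n$ so that Step 2 applies to $Z'=(Z-P_nZ)/\e$. The process $X-\e X'$ is covered by Step 1. Therefore
\[
Q(X,X)=2\e\,Q(X,X')-\e^2Q(X',X').
\]
Let $\theta,K,G$ belong to $X,Y$ as in the definitions. They can be chosen measurably in $\omega$, by taking $1/\theta$ and $K$ to be the least possible integers and $G$ minimal. By \eqref{adm} and \eqref{lift},
\begin{gather*}
\theta|\<X,Y'\>|\leq\Phi(t,\theta X)+g,\qquad|\<X',Y'\>|\leq2g,\\
|\<X',Y\>|\leq\big(K\vee\sup|X'|\big)(g+G).
\end{gather*}
So all the Lebesgue integrals and quadratic variations involved are bounded in probability, uniformly in $\e$. The same is then true of $\sup_t|Q_t(X,X')|$ and $\sup_t|Q_t(X',X')|$. Let $\e\to0$.
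\end{proof}

We now give a criterion for (C). Fix $\omega$ and a nonempty $I\subset\{1,\dots,m\}$, and put
\[
k_t(r)=\min_{i\in I}\frac{\l_i(r)}{\big|\int_r^t\l_i\,ds\big|},\qquad\mu(dr)=\Big(1+\sum_{i\in I}\l_i(r)\Big)dr.
\]
We say that $(\l_i)_{i\in I}$ satisfies {\bf(W)} if
\[
\limsup_{s\uparrow t}\frac{\int_0^sk_t\,dr}{|\log\mu[s,t]|}>0\quad(0<t\leq T),\qquad
\limsup_{s\downarrow t}\frac{\int_s^Tk_t\,dr}{|\log\mu[t,s]|}>0\quad(0\leq t<T).
\]

\begin{remark}\label{ratio}
Suppose that on a one-sided neighbourhood of $t$ there are $i_0\in I$ and $c\geq1$ with $(\l_i/\l_{i_0})(r')\leq c(\l_i/\l_{i_0})(r)$ whenever $i\in I$ and $r'$ lies between $r$ and $t$. Then $c\,k_t(r)\geq\l_{i_0}(r)/|\int_r^t\l_{i_0}ds|$, and the corresponding upper limit is at least $1/c$. Thus (W) holds for a single weight and for comparable weights. It also holds for two weights whose ratio is monotone up to a multiplicative constant on each side of each point.
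\end{remark}

\begin{proposition}\label{crit}
Let $(\l_i)_{i\in I}$ satisfy {\rm(W)} a.s. Suppose there are continuous convex functions $\Psi_k:H\to\R$ and Borel maps $S_k:V\to V$ with $S_kx\in\partial\Psi_k(x)$, such that
\begin{itemize}
\item[(i)] $\Psi_k(x)\to|x|^2/2$ for $x\in H$, and $S_kx\to x$ in $V$ for $x\in V$;
\item[(ii)] $|S_kx|\leq|x|$ and $\Phi_i(S_kx)\leq\Phi_i(x)$ for all $i$;
\item[(iii)] for each $k$ and $i\notin I$, $\Phi_i(S_kx)$ is bounded on $\{x\in V:|x|\leq1\}$.
\end{itemize}
Then {\rm(C)} holds. In particular, {\rm(W)} for the whole family of weights implies {\rm(C)} in every space, since one may then take $\Psi_k=|\cdot|^2/2$ and $S_kx=x$.
\end{proposition}

\begin{proof}
Let $u,y$ be as in (C). Multiplying both by a small constant, we may assume that $|u|\leq1$, $\int\Phi(t,u)dt<\infty$, and $K=1$ in \eqref{adm}. Fix $k$, and put $v=S_ku$ and
\[
\Gamma(t)=\Psi_k(u(t))-\int_0^t\<v,y\>dr.
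\]
It suffices to prove that $\Gamma$ is constant, because we can then let $k\to\infty$ by (i), (ii) and dominated convergence. Since $u$ is weakly continuous, $\Gamma$ is lower semicontinuous. If $u(s)\in V$, the subgradient inequality at $u(s)$ gives, for every $t$,
\begin{equation}\label{sub}
\Gamma(s)-\Gamma(t)\leq\Big|\int_s^t\<v(s)-v(r),y(r)\>dr\Big|.
\end{equation}
Let $c\geq1$ be a bound as in (iii), and put
\[
\nu(dr)=\Big(1+c\sum_i\l_i+\Phi(r,v)+2G\Big)dr,\qquad
\Lambda(t)=\liminf_{s\uparrow t}\frac{\Gamma(s)-\Gamma(t)}{\nu[s,t]}.
\]
Almost every $t$ is a Lebesgue point of $y$ and $\<v,y\>$, and a point of approximate continuity of $v$ in $V$. At such a point, \eqref{sub} gives $\Lambda(t)\leq0$.

Next, $\Lambda(t)<\infty$ for \emph{every} $t\in(0,T']$. Indeed, the right side of \eqref{sub} is at most $\varphi(s)+\nu[s,t]$, where $\varphi(s)=\sum_{i\in I}\Phi_i(v(s))\int_s^t\l_idr$. If $\Lambda(t)=\infty$, then for each $N$ we have $\varphi(s)\geq N\nu[s,t]$ a.e. on some interval $(s_0,t)$. There,
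\[
\frac{d\nu}{ds}\geq\sum_{i\in I}\l_i(s)\Phi_i(v(s))\geq k_t(s)\varphi(s)\geq Nk_t(s)\nu[s,t].
\]
Integrating and using $\nu\geq\mu$, we obtain $N\int_{s_0}^sk_tdr\leq\log\nu[s_0,t]-\log\mu[s,t]$. As $N$ is arbitrary, this contradicts (W).

Given $\e>0$, choose a lower semicontinuous $\zeta>0$ with $\int\zeta\,d\nu<\e$ that equals $+\infty$ on the null set $\{\Lambda>0\}$. Then $\Lambda<\zeta$ everywhere. Hence the function $\Gamma_\e(t)=\Gamma(t)+\int_0^t\zeta\,d\nu$ takes values smaller than $\Gamma_\e(t)$ in every left neighbourhood of every $t>0$. Being lower semicontinuous, it attains its minimum on any compact interval, necessarily at the left endpoint. So $\Gamma_\e$ is nondecreasing, and therefore so is $\Gamma$. The same argument with $s\downarrow t$ shows that $\Gamma$ is nonincreasing.
\end{proof}

Throughout, $\rho:[0,\infty)\to[0,\infty)$ is continuous, concave and nondecreasing, with
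\[
\rho(0)=0,\qquad\int_{0+}\frac{dr}{\rho(r)}=\infty,\qquad\rho(r)\geq r.
\]
The last condition is no restriction, since $\rho$ may be replaced by $\rho(r)+r$. Note that $\rho$ is subadditive and $\rho(r)\leq\rho(1)(1+r)$. By Bihari's inequality \cite{Bi}, a bounded measurable $d\geq0$ with $d(a)\leq c\int_0^a\rho(d(b))db$ for all $a$ vanishes identically. We need a version with a random clock, in the spirit of the time changes in \cite{Z}.

\begin{lemma}\label{bih}
Let $1\leq h\in\cL$, and let $\tau\leq T$ be a stopping time with $\int_0^\tau h\,dt$ bounded. Let $D_n\geq0$ be continuous and adapted, with $\sup_n\E\sup_{t\leq\tau}D_n<\infty$. If for every stopping time $\tau'\leq\tau$
\[
\E D_n(\tau')\leq\E\int_0^{\tau'}h\rho(D_n)dt+o(1),
\]
then $\E\int_0^\tau h\rho(D_n)dt\to0$.
\end{lemma}

\begin{proof}
Let $\tau_a=\tau\wedge\inf\{t:\int_0^th\,ds\geq a\}$. A change of variables and Jensen's inequality give
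\[
\E\int_0^{\tau_a}h\rho(D_n)dt\leq\int_0^a\rho(\E D_n(\tau_b))db.
\]
By Fatou's lemma and Bihari's inequality, $\limsup_n\E D_n(\tau_a)=0$ for all $a$. Since $\tau_a=\tau$ for large $a$, dominated convergence in the last display finishes the proof.
\end{proof}

Let $A:[0,T]\times\Omega\times V\to V^*$ and $B:[0,T]\times\Omega\times V\to L_2$ be progressively measurable. We assume that there are $\delta\in(0,1]$, constants $K_R\geq1$ and processes $1\leq f_R\in\cL$, $R=0,1,2,\dots$, such that for all $(t,\omega)$ and $x,y,z\in V$:

\begin{itemize}
\item[\bf(H1)] (Hemicontinuity) $s\mapsto\<z,A(t,x+sy)\>$ is continuous.
\item[\bf(H2)] (Local Osgood monotonicity) If $|y|\leq R$, then
\begin{multline*}
2\<x-y,A(t,x)-A(t,y)\>+\|B(t,x)-B(t,y)\|^2\\
\leq\big(f_R(t)+K_R\Phi(t,y)\big)\rho(|x-y|^2).
\end{multline*}
\item[\bf(H3)] (Coercivity)
\[
2\<x,A(t,x)\>+(1+\delta)\|B(t,x)\|^2+\delta\Phi(t,x)\leq f_0(t)(1+|x|^2).
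\]
\item[\bf(H4)] (Growth) If $|x|\leq R$, then
\[
|\<y,A(t,x)\>|\leq\Phi(t,y)+\Phi(t,K_Rx)+f_R(t)(1+|y|).
\]
\end{itemize}
We write $h(t,y)=f_R(t)+K_R\Phi(t,y)$ with $R=\lfloor|y|\rfloor+1$, and
\begin{equation}\label{e}
e(t,x):=f_0(t)(1+|x|^2)-2\<x,A(t,x)\>\geq(1+\delta)\|B(t,x)\|^2+\delta\Phi(t,x).
\end{equation}

\begin{remark}\label{compare}
The hypotheses of \cite[Theorem 3.6]{Z} imply (H1)--(H4) with $\Phi_i=\|\cdot\|_{V_i}^{q_i}$ and $\rho(r)=r$. Condition (H4) follows from Young's inequality. The factor $1+\delta$ in (H3) is available for small $\delta$, because $\|B\|^2\leq c\,\Phi+f(1+|x|^2)$ with $f\in\cL$, by \cite[Remark 2.4]{Z}. In the same way, the hypotheses of \cite[Theorem 1.1]{LR} imply ours with $m=1$ and $\l_1=1$. For $m=1$, condition (C) always holds.
\end{remark}

\begin{lemma}\label{bound}
Assume {\rm(H2)--(H4)}. For every $\e>0$ there are $K\geq1$ and $F\in\cL$ such that, for all $x,y\in V$ with $|y|\leq1$,
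\[
|\<y,A(t,x)\>|\leq\e\,e(t,x)+(\Phi(t,Ky)+F(t))(1+|x|^2).
\]
\end{lemma}

\begin{proof}
Let $R\geq1$ and $z=\pm Ry$. By (H2),
\[
-2\<z,A(t,x)\>\leq e(t,x)+2\<x-z,A(t,z)\>+(f_R+K_R\Phi(t,z))\rho(|x-z|^2).
\]
Estimate $\<x,A(t,z)\>$ and $\<z,A(t,z)\>$ by (H4), and use $\Phi(t,x)\leq e(t,x)/\delta$. This gives
\[
2R|\<y,A(t,x)\>|\leq(1+2/\delta)e(t,x)+c_R\big(\Phi(t,RK_Ry)+f_R\big)(1+|x|^2).
\]
Take $R$ large.
\end{proof}

\section{Forward Stochastic Evolution Equations}

In this section we solve
\begin{equation}\label{fwd}
dX=A(t,X)dt+B(t,X)dW,\qquad X(0)=X_0.
\end{equation}

\begin{definition}\label{sol}
A solution of Eq.~\eqref{fwd} is an adapted, weakly continuous $H$-valued process $X$ such that $X\in V$ a.e., $\int_0^T|\<X,A(t,X)\>|dt<\infty$ a.s., and \eqref{fwd} holds in integral form in $V^*$.
\end{definition}

By \eqref{e} and Lemma \ref{bound}, the integrals in \eqref{fwd} then make sense, $\int_0^T\Phi(t,X)dt<\infty$, and $(X,A(\cdot,X),B(\cdot,X))$ is an It\^o triple. If the $\Phi_i$ are powers of norms, (H4) shows that the integrability required here is equivalent to $\int_0^T\Phi(t,X)dt<\infty$, as in \cite{Z}. Solutions on $[0,\sigma]$ are defined in the same way.

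\begin{theorem}\label{main}
Assume {\rm(C)} and {\rm(H1)--(H4)}. For every $\mathcal F_0$-measurable $H$-valued $X_0$, Eq.~\eqref{fwd} has a unique solution. It is continuous in $H$ and satisfies It\^o's formula \eqref{itof}.
\end{theorem}

\begin{proof}
The last sentence is Theorem \ref{ito}.

(Uniqueness) Let $X,X'$ be solutions on $[0,\sigma]$, and let $D=1_{\{X(0)=X'(0)\}}|X-X'|^2$. Let $\tau$ be the minimum of $\sigma$ and the first time at which
\[
D(t)+\int_0^t\big(h(s,X')+\|B(s,X)-B(s,X')\|^2\big)ds
\]
reaches a level $l$. By \eqref{itof} and (H2), Lemma \ref{bih} applies to $D_n=D$ and $h(\cdot,X')$. Letting $l\to\infty$, we get $X=X'$ on the event $\{X(0)=X'(0)\}$.

(Existence) There are four steps.

\emph{(Step 1)} Let $\sigma_l=T\wedge\inf\{t:\int_0^tf_0ds\geq l\}$. It suffices to solve the equation on $[0,\sigma_l]$ with initial value $X_01_{\{|X_0|\leq l\}}$. Indeed, these solutions can be patched by the uniqueness just proved, and a.s. $\sigma_l=T$ for large $l$. So let $\sigma=\sigma_l$, and let $X_0$ be bounded.

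By (H3) and (H4), $\|A(t,x)\|_{V^*}+\|B(t,x)\|$ has a finite progressive bound $F_n(t)$ on the compact set $\{x\in H_n:|x|\leq2n+1\}$. Choose $N_n\geq1$ with $(dt\times P)(F_n>N_n)\leq2^{-n}$. Let $\gamma_n$ be a probability measure on $H_n$ with a smooth even density, supported in $\{\|v\|_V+|v|\leq1/(nN_n)\}$. For $x\in H_n$ put
\begin{gather*}
\theta_n(t,x)=1_{\{F_n(t)\leq N_n\}}\big(1\wedge(2-|x|/n)^+\big),\\
A_n(t,x)=\theta_n(t,x)\int A(t,x+v)\gamma_n(dv),
\end{gather*}
and define $B_n,e_n$ from $B,e$ in the same way. Then $A_n,B_n$ are bounded and Lipschitz in $x$, uniformly in $(t,\omega)$. Moreover,
\begin{equation}\label{small}
\theta_n(t,x)|\<v,A(t,x+v)\>|\leq1/n\qquad(v\in\mathrm{supp}\,\gamma_n).
\end{equation}
By \eqref{e}, \eqref{small} and Jensen's inequality,
\begin{equation}\label{coer}
2\<x,A_n\>\leq4f_0(1+|x|^2)-e_n,\qquad(1+\delta)\|B_n\|^2+\delta\theta_n\Phi\leq e_n.
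\end{equation}

\emph{(Step 2)} Let $X_n$ solve in $H_n$
\[
dX_n=P_nY_ndt+P_nZ_ndW,\qquad X_n(0)=P_nX_0,
\]
where $Y_n=A_n(t,X_n)$ and $Z_n=B_n(t,X_n)$. By \eqref{coer},
\begin{equation}\label{qn}
q_n:=2\<X_n,Y_n\>+\|Z_n\|^2\leq4f_0(1+|X_n|^2)-\tfrac\delta2e_n(t,X_n).
\end{equation}
It\^o's formula for $\exp(-4\int_0^tf_0ds)(1+|X_n|^2)$ bounds $\E\int_0^\sigma e_n(t,X_n)dt$ uniformly in $n$, and hence also $\E\int_0^\sigma\|Z_n\|^2dt$. Burkholder's inequality then bounds $\E\Sigma_n$. Thus (a) and (b) of Lemma \ref{lim} hold with $g_n=e_n(t,X_n)/\delta$. Condition (d) follows from Lemma \ref{bound}.

Since $P(\Sigma_n>n^2)\leq c/n^2$, the Borel--Cantelli lemma shows that for a.e. $(t,\omega)$ and all large $n$,
\begin{equation}\label{event}
\theta_n(t,X_n)=1,\quad\text{and so}\quad\Phi(t,X_n)\leq g_n.
\end{equation}
This gives (c). Take the averaging and the triple $(X,Y,Z)$ of Lemma \ref{lim}. Clearly $X(0)=X_0$. By \eqref{event}, $\bar X_n(t,\omega)$ is bounded in $V$, so $\bar X_n\rightharpoonup X$ in $V$ a.e. It remains to show that $Y=A(t,X)$ and $Z=B(t,X)$.

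\emph{(Step 3)} Put
\[
q=2\<X,Y\>+\|Z\|^2,\qquad r_n=\bar q_n-q,\qquad D_n=\sum_k\alpha_{nk}|X_k-X|^2.
\]
Fix $(t,\omega)$ outside the null sets above, and let $y\in V$. Apply (H2) to $X_k+v$ and $y$, and integrate against $\gamma_k$. By \eqref{small} and Jensen's inequality, for large $k$,
\begin{multline*}
2\<X_k-y,Y_k-A(t,y)\>+\|Z_k-B(t,y)\|^2\\
\leq3h(t,y)\big(\rho(|X_k-X|^2)+\rho(|X-y|^2)+\rho(k^{-2})\big)+2/k.
\end{multline*}
The left side is $q_k$ plus a continuous affine function of $(X_k,Y_k,Z_k)\in V\times V^*\times L_2$. Averaging and using the concavity of $\rho$, we get
\begin{multline}\label{key}
r_n+2\<X-y,Y-A(t,y)\>+\|Z-B(t,y)\|^2\\
\leq3h(t,y)\big(\rho(D_n)+\rho(|X-y|^2)\big)+o(1).
\end{multline}
The exceptional null set does not depend on $y$.

Let $\tilde h=3h(t,X)+8f_0$ and $s_n=r_n-\tilde h\rho(D_n)$. By \eqref{qn}, and by \eqref{key} with $y=X$,
\begin{equation}\label{sn}
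s_n\leq8f_0(1+|X|^2)+|q|,\qquad\limsup_ns_n\leq-\|Z-B(t,X)\|^2.
\end{equation}
Let $\tau=\sigma\wedge\inf\{t:\int_0^t(\tilde h+|q|)ds\geq l'\}$. Almost surely $\tau=\sigma$ for large $l'$, so it is enough to work on $[0,\tau]$. There the first bound in \eqref{sn} is $dt\times P$-integrable, and hence $\E\int_0^\tau s_n^+dt\to0$.

For a stopping time $\tau'\leq\tau$, uniform integrability gives $\E(\bar X_n(\tau'),X(\tau'))\to\E|X(\tau')|^2$. Using It\^o's formula for $X_k$ and Theorem \ref{ito} for $X$, we find
\begin{equation}\label{energy}
\begin{split}
0\leq\E D_n(\tau')&=\sum_k\alpha_{nk}\E|X_k(\tau')|^2-\E|X(\tau')|^2+o(1)\\
&\leq\E\int_0^{\tau'}\big(s_n+\tilde h\rho(D_n)\big)dt+o(1).
\end{split}
\end{equation}
Lemma \ref{bih} yields $\E\int_0^\tau\tilde h\rho(D_n)dt\to0$. Passing to a subsequence, we have $D_n\to0$ a.e. on $[0,\tau]$.

\emph{(Step 4)} By \eqref{energy} and Fatou's lemma, $\E\int_0^\tau\limsup_ns_n\,dt\geq0$. Together with \eqref{sn}, this shows that a.e.
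\[
Z=B(t,X),\qquad\limsup_nr_n=\limsup_ns_n=0.
\]
Now \eqref{key} with $y=X-sz$, where $s>0$ and $z\in V$, gives
\[
2\<z,Y-A(t,X-sz)\>\leq3h(t,X-sz)\,\rho(s^2|z|^2)/s.
\]
The factor $h(t,X-sz)$ stays bounded as $s\downarrow0$. Also $\liminf_{r\downarrow0}\rho(r)/\sqrt r=0$, since $\int_{0+}dr/\rho=\infty$. By (H1), $\<z,Y-A(t,X)\>\leq0$ for all $z\in V$. Hence $Y=A(t,X)$.
\end{proof}

\begin{remark}\label{nec}
In the setting of \cite{Z} with deterministic weights, (C) is also necessary for the conclusion of Theorem \ref{main} to hold for all coefficients and on all intervals $[0,T']$. Let $\Phi_i=\|\cdot\|_{V_i}^{q_i}$ with $q_i>1$. After an equivalent renorming, we may assume that the $\Phi_i$ are G\^ateaux differentiable. Given $u,y$ as in (C), put
\[
y_0=y+\sum_i\l_i\Phi_i'(u),\qquad A(t,x)=y_0(t)-\sum_i\l_i(t)\Phi_i'(x),\qquad B=0.
\]
Then $y_0$ is admissible. By homogeneity, for each $\e>0$ there is $G_\e\in L^1$ with $|\<x,y_0\>|\leq\e\Phi(t,x)+G_\e(1+|x|)$. So (H1)--(H4) hold, $u$ is a solution, and \eqref{itof} is the identity in (C).
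\end{remark}

\section{Backward Stochastic Evolution Equations}

In this section the filtration is the augmented natural filtration of $W$. We consider
\begin{equation}\label{bwd}
X(t)=X_T+\int_t^TA(s,X,Z)ds-\int_t^TZ\,dW,
\end{equation}
where $A:[0,T]\times\Omega\times V\times L_2\to V^*$ is progressively measurable. We assume that there are $c>0$, $\delta\in(0,1]$ and $\xi\in\cL$ with $\E\int_0^T\xi\,dt<\infty$ such that:

\begin{itemize}
\item[\bf(HB1)] $A(t,\cdot,z)$ is hemicontinuous, and
\[
2\<x-y,A(t,x,z)-A(t,y,z)\>\leq c\rho(|x-y|^2).
\]
\item[\bf(HB2)] $A(t,x,z)-A(t,x,z')$ lies in $H$ and has norm at most $c\|z-z'\|$.
\item[\bf(HB3)] $A(\cdot,\cdot,0)$ satisfies (H4), and
\[
2\<x,A(t,x,0)\>+\delta\Phi(t,x)\leq\xi(t)+c|x|^2.
\]
\end{itemize}
No moments of $\l_i$ or $f_R$ are assumed.

\begin{definition}
A solution of Eq.~\eqref{bwd} is a progressive pair $(X,Z)$ such that $X$ is weakly continuous in $H$, $X\in V$ a.e.,
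\[
\E\Big[\sup_{t\leq T}|X|^2+\int_0^T\|Z\|^2dt\Big]<\infty,\qquad\int_0^T|\<X,A(t,X,Z)\>|dt<\infty\ \text{ a.s.},
\]
and \eqref{bwd} holds in $V^*$.
\end{definition}

Lemma \ref{bound} applies to $A(\cdot,\cdot,0)$ and $B=0$. Its proof is unchanged if we use
\[
e(t,x):=\xi(t)+c|x|^2-2\<x,A(t,x,0)\>,
\]
as we do in this section. With (HB2), it shows that $(X,-A(\cdot,X,Z),Z)$ is an It\^o triple for every solution.

\begin{theorem}\label{back}
Assume {\rm(C)} and {\rm(HB1)--(HB3)}. For every $X_T\in L^2(\Omega,\mathcal F_T;H)$, Eq.~\eqref{bwd} has a unique solution, and $X$ is continuous in $H$.
\end{theorem}

\begin{proof}
With $c'=c+2c^2$, (HB1) and (HB2) give
\begin{equation}\label{bmon}
2\<x-y,A(t,x,z)-A(t,y,z')\>\leq c'\rho(|x-y|^2)+\tfrac12\|z-z'\|^2.
\end{equation}

(Uniqueness) By Theorem \ref{ito}, solutions are continuous, and the difference $(\hat X,\hat Z)$ of two solutions satisfies
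\[
\E|\hat X(t)|^2+\frac12\E\int_t^T\|\hat Z\|^2ds\leq c'\int_t^T\rho(\E|\hat X|^2)ds.
\]
Apply Bihari's inequality.

(Existence) Let $\pi_n$ be the radial retraction of $L_2$ onto the ball of radius $n$. Define $\theta_n,\gamma_n,e_n$ as in Step 1 of Theorem \ref{main}, where $F_n$ now bounds $\|A(t,x,z)\|_{V^*}$ for $x\in H_n$, $|x|\leq2n+1$, $\|z\|\leq n$. Put
\[
A_n(t,x,z)=\theta_n(t,x)\int A(t,x+v,\pi_nz)\gamma_n(dv).
\]
This map is bounded and Lipschitz in $(x,z)$. So the backward equation in $H_n$ with generator $P_nA_n$ and terminal value $P_nX_T$ has a square integrable solution $(X_n,Z_n)$ (cf. \cite{HP}). Let $Y_n=A_n(t,X_n,Z_n)$. By \eqref{small} and (HB2),
\begin{equation}\label{bq}
q_n:=2\<X_n,Y_n\>-\|Z_n\|^2\leq\xi+c_1(1+|X_n|^2)-e_n(t,X_n)-\tfrac12\|Z_n\|^2.
\end{equation}
It\^o's formula and the inequalities of Gronwall and Burkholder give (b) of Lemma \ref{lim}, with $g_n=e_n(t,X_n)/\delta+\|Z_n\|^2$. Moreover, $q_n$ is bounded in $L^1(dt\times P)$: this is true of $q_n^+$ by \eqref{bq}, and $\E\int_0^Tq_ndt\geq-\E|X_T|^2$.

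By the Borel--Cantelli lemma, for a.e. $(t,\omega)$ and large $n$, \eqref{event} holds and $\pi_nZ_n=Z_n$. Condition (d) follows from Lemma \ref{bound}, (HB2) and $c\|Z_n\|\leq\e\|Z_n\|^2+c^2/\e$. Lemma \ref{lim} gives an averaging and an It\^o triple $(X,-Y,Z)$ with $X(T)=X_T$. As before, $\bar X_n\rightharpoonup X$ in $V$ a.e.

Put $q=2\<X,Y\>-\|Z\|^2$, and define $r_n,D_n$ as in Section 3. Integrating \eqref{bmon} against $\gamma_k$ gives, for large $k$,
\begin{multline*}
2\<X_k-y,Y_k-A(t,y,Z)\>-\|Z_k-Z\|^2\\
\leq3c'\big(\rho(|X_k-X|^2)+\rho(|X-y|^2)+\rho(k^{-2})\big)+2/k.
\end{multline*}
Averaging, we obtain a.e., for all $y\in V$,
\begin{equation}\label{bkey}
r_n+2\<X-y,Y-A(t,y,Z)\>\leq3c'\big(\rho(D_n)+\rho(|X-y|^2)\big)+o(1).
\end{equation}

We cannot localize by stopping here, so we need $q\in L^1(dt\times P)$. Taking $y=X$ in \eqref{bkey} gives
\[
q^-\leq\liminf_n\big(|\bar q_n|+3c'\rho(D_n)\big),
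\]
which is integrable by Fatou's lemma. By Theorem \ref{ito},
\[
\int_t^Tq\,ds=|X(t)|^2-|X_T|^2+2\int_t^T(X,Z\,dW),
\]
and the stochastic integral is a martingale. So $q$ is integrable, and as in \eqref{energy},
\begin{equation}\label{ben}
0\leq\E D_n(t)\leq\E\int_t^Tr_nds+o(1).
\end{equation}

Let $c_2=3c'+2c_1$ and $s_n=r_n-c_2\rho(D_n)$. By \eqref{bq} and \eqref{bkey},
\[
s_n\leq\xi+c_1(1+2|X|^2)+|q|,\qquad\limsup_ns_n\leq0.
\]
Hence $d(t)=\limsup_n\E D_n(t)$ satisfies $d(t)\leq c_2\int_t^T\rho(d)ds$, and so $d=0$. Along a subsequence, $D_n\to0$ a.e. Then \eqref{ben} and Fatou's lemma give $\limsup_nr_n=0$ a.e. Taking $y=X-sz$ in \eqref{bkey}, we conclude as in Step 4 of Theorem \ref{main} that $Y=A(t,X,Z)$.
\end{proof}

\begin{remark}
The generator $A(t,x)+C(t,x,z)$ of \cite[Theorem 4.7]{Z} satisfies (HB1)--(HB3). Its weights are constant, so (C) holds by Proposition \ref{crit}. In Theorem \ref{back} the growth in $|x|$ is unrestricted, because $f_R$ and $K_R$ are arbitrary. The growth in $V$ may be that of any of the convex functions allowed in Section 2.
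\end{remark}

\section{Equations without Continuous Solutions}

Let $V_1,V_2$ be separable Hilbert spaces, continuously and densely embedded in $H$, with $V=V_1\cap V_2$ dense in both. Let $L_i:V_i\to V_i^*$ be the Riesz maps. For deterministic weights, consider
\begin{equation}\label{lin}
u'=-(\l_1(t)L_1+\l_2(t)L_2)u,\qquad u(0)=x_0.
\end{equation}
This equation satisfies (H1)--(H4) with $\Phi_i=\|\cdot\|_{V_i}^2$. It also satisfies all the hypotheses of \cite[Theorem 3.6]{Z}, with $A_i=-\l_iL_i$, $B=0$ and $q_1=q_2=2$. On an interval where the weights are bounded above and away from zero, it has a unique solution, and its evolution operators are contractions of $H$.

\begin{theorem}\label{counter}
There are such spaces, a vector $x_0\in V$, times $0<T_*<T$ and positive weights with $\l_1+\l_2=1$, such that Eq.~\eqref{lin} has a unique solution on $[0,T_*)$, and this solution has no limit in $H$ as $t\uparrow T_*$.
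\end{theorem}

This solution satisfies $2\sum_i\int_0^{T_*}\l_i\|u\|_{V_i}^2dt\leq|x_0|^2$. So it also contradicts the It\^o formula \cite[Theorem 2.1]{Z}.

Call $\kappa:[0,T)\to(0,\infty)$ \emph{almost monotone} if at least one of $\kappa(t)/\kappa(s)$ and $\kappa(s)/\kappa(t)$ is bounded on $\{s<t\}$.

\begin{theorem}\label{sharp}
For a continuous $\kappa:[0,T)\to(0,\infty)$, the following are equivalent.
\begin{itemize}
\item[(i)] $\kappa$ is almost monotone.
\item[(ii)] {\rm(C)} holds for all $V,H,\Phi_1,\Phi_2$ and all weights with $\l_2=\kappa\l_1$.
\item[(iii)] For all $V_1,V_2,H$, all $x_0\in H$ and all deterministic weights with $\l_2=\kappa\l_1$, Eq.~\eqref{lin} has a solution in $C([0,T];H)$.
\end{itemize}
\end{theorem}

Both theorems rest on one construction. Split $\N=\{1,2,\dots\}$ into consecutive blocks $J_1,J_2,\dots$ with $\#J_n=2^n$, and let $J_0=\emptyset$. Take an orthonormal family $\{y_n\}\cup\{z_j\}$ in a Hilbert space, and put $\eta_n=\pi/2^{n+1}$. If $j$ is the $k$-th element of $J_n$, set
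\[
x_j=\cos\eta_n\big(\cos(k\eta_n)\,y_n+\sin(k\eta_n)\,y_{n+1}\big)+\sin\eta_n\,z_j.
\]
These unit vectors tend weakly to $0$. Let $H$ be their closed span. Put $x_0=x_1$ and $p_j=(x_{j-1},x_j)$. For $2\leq j\in J_n$, the number $p_j$ equals $\cos^3\eta_n$ or $\cos\eta_{n-1}\cos^2\eta_n$. Since $\sum2^n\eta_n^2<\infty$, we have $p_*:=\prod_jp_j>0$. Let $M_n=(32/p_*)^22^{5n}$.

We shall choose numbers $\tau_{i,j}>0$, $i=1,2$, such that for $j\in J_n$,
\begin{equation}\label{Z}
\tau_{i,j}\leq M_n^{-2},\qquad\max_{i=1,2}\frac{\tau_{i,j}}{\tau_{i,l}}\geq M_{n+1}^2\quad\text{for }l\in(J_{n-1}\cup J_n\cup J_{n+1})\setminus\{j\}.
\end{equation}
Given such numbers, let $V_i$ consist of the vectors $x=\sum_lc_lx_l$ with
\[
\|x\|_{V_i}^2:=\sum_n\sum_{l\in J_n}\frac{c_l^2}{M_n\tau_{i,l}}<\infty.
\]
As $\sum_n2^n/M_n<\infty$, this norm dominates a multiple of $\sum|c_l|$. The coefficients are determined by $x$, because $(x,z_l)=c_l\sin\eta_n$. So the $V_i$ are Hilbert spaces, continuously embedded in $H$, and the finite sums are dense in $V_1$, $V_2$ and $H$. Let $E_j$ be the value at time $1$ of the self-adjoint contraction semigroup associated with the closed form
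\[
a_j(x)=\tau_{1,j}\|x\|_{V_1}^2+\tau_{2,j}\|x\|_{V_2}^2,\qquad x\in V.
\]
The next lemma says that $E_j$ acts on $x_{j-1}$ almost as the projection onto $x_j$.

\begin{lemma}\label{zeno}
Assume \eqref{Z}. Let $u_0\in H$ and let $\tilde E_j$ be linear contractions of $H$ with
\[
|u_0-x_0|+\sum_j|(\tilde E_j-E_j)x_{j-1}|\leq p_*/8.
\]
Then $u_j=\tilde E_j\cdots\tilde E_1u_0$ does not converge in $H$.
\end{lemma}

\begin{proof}
By the spectral theorem, $|E_jx-x|^2\leq a_j(x)$ and $a_j(E_jx)\leq|x|^2$. Let $j\in J_n$, and write $a_j(x)=\sum_l\beta_lc_l^2$. Then $\beta_j=2/M_n$, so $|E_jx_j-x_j|^2\leq2/M_n$. By \eqref{Z}, $\beta_l\geq M_n$ for the other indices $l$ in $J_{n-1}\cup J_n\cup J_{n+1}$, of which there are fewer than $2^{n+2}$.

The vector $r=x_{j-1}-p_jx_j$ has norm at most $1$ and lies in the span of $y_n,y_{n+1},z_{j-1},z_j$ (it is $0$ if $j=1$). It is orthogonal to $x_j$, and to every $x_l$ with $l$ outside these three blocks. By the Cauchy--Schwarz inequality,
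\[
|(r,x)|^2\leq2^{n+2}M_n^{-1}a_j(x),\qquad x\in V.
\]
Replacing $x$ by $E_jx$ gives $|E_jr|^2\leq2^{n+2}/M_n$. Consequently,
\[
\sum_j|E_jx_{j-1}-p_jx_j|\leq\sum_n2^n\cdot2^{n/2+2}M_n^{-1/2}=p_*/8.
\]
By induction, $|u_j-p_1\cdots p_jx_j|\leq p_*/4$ for all $j$. Thus $|u_j|\geq3p_*/4$. On the other hand $x_j\rightharpoonup0$, so every weak limit point of $(u_j)$ has norm at most $p_*/4$.
\end{proof}

Put $\ell_n=2\log M_{n+1}$ and $d_n=(2^{n+2}+1)\ell_{n+1}$. Both sequences increase.

\begin{lemma}\label{mass}
Let $\psi_n\in\R$ satisfy $(-1)^n(\psi_{n+1}-\psi_n)\geq2d_{n+2}$ for all $n$. Then there are $\tau_{i,j}$ satisfying \eqref{Z} such that, if $j$ is the $k$-th element of $J_n$,
\[
\log(\tau_{2,j}/\tau_{1,j})=\psi_n-2k\ell_n.
\]
\end{lemma}

\begin{proof}
We define $s_{1,n},s_{2,n}$ with $s_{1,n}-s_{2,n}=\psi_n$ recursively. For $n=1$ take both at least $2d_2$. In passing from $n$ to $n+1$, lower $s_1$ by $d_n$ if $n$ is odd, and lower $s_2$ by $d_n$ if $n$ is even. The other coordinate then rises by
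\[
|\psi_{n+1}-\psi_n|-d_n\geq2d_{n+2}-d_n\geq d_n.
\]
By induction, at stage $n$ the coordinate about to be lowered is at least $2d_{n+1}$, and the other is at least $d_n$. Set
\[
\tau_{1,j}=\exp(-s_{1,n}+k\ell_n),\qquad\tau_{2,j}=\exp(-s_{2,n}-k\ell_n).
\]
Then $\tau_{i,j}\leq\exp(-d_n+2^n\ell_n)\leq e^{-\ell_n}\leq M_n^{-2}$. For distinct $j,l\in J_n$, one of the two ratios $\tau_{i,j}/\tau_{i,l}$ is at least $e^{\ell_n}=M_{n+1}^2$. For $j\in J_n$ and $l\in J_{n+1}$, one of the two numbers $\log(\tau_{i,j}/\tau_{i,l})$ is at least $d_n-2^{n+2}\ell_{n+1}=\ell_{n+1}$, and the other is at most $-\ell_{n+1}$. This proves \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take any sequence $(\psi_n)$ as in Lemma \ref{mass}. Lay consecutive intervals of lengths $\tau_{1,j}+\tau_{2,j}$, starting from $0$. Their total length $T_*$ is finite. On the $j$-th interval put $\l_i=\tau_{i,j}/(\tau_{1,j}+\tau_{2,j})$, and after $T_*$ put $\l_i=1/2$. On each $[0,t]$ with $t<T_*$, the weights are bounded away from zero. The evolution operator across the $j$-th interval is $E_j$. Apply Lemma \ref{zeno} with $\tilde E_j=E_j$ and $u_0=x_0$.
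\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Remark \ref{ratio} and Proposition \ref{crit} give (i)$\Rightarrow$(ii). Theorem \ref{main} gives (ii)$\Rightarrow$(iii).

Suppose that (i) fails. Then $\psi=\log\kappa$ has arbitrarily large rises and arbitrarily large falls. By continuity, this is so on every interval $[t,T)$. Exchanging the two indices if necessary, we may assume that $\psi$ is unbounded above.

We choose $\psi_n,\psi_{n+1}$ and times $t_j$, $j\in J_n\cup J_{n+1}$, recursively for odd $n$. Take $s<s'$, later than $T-1/n$ and than all the times already chosen, with
\[
\psi(s)-\psi(s')\geq3d_{n+2},\qquad\text{and}\quad\psi(s)\geq\psi_{n-1}+2d_{n+1}\ \text{ if }n\geq3.
\]
To do so, first pick a time at which $\psi$ is large and then a later large fall. Let $s$ be the first time or the start of the fall, whichever has the larger value of $\psi$. Put $\psi_n=\psi(s)$ and $\psi_{n+1}=\psi_n-2d_{n+2}$. The numbers
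\[
\psi_n-2k\ell_n\quad(1\leq k\leq2^n),\qquad\psi_{n+1}-2k\ell_{n+1}\quad(1\leq k\leq2^{n+1}),
\]
taken in this order, decrease strictly and lie between $\psi(s')$ and $\psi(s)$. Let the $t_j$ be the first times after $s$ at which $\psi$ takes these values. Then $t_j\uparrow T$, and Lemma \ref{mass} gives numbers satisfying \eqref{Z} with $\tau_{2,j}=\kappa(t_j)\tau_{1,j}$.

For small $\e_j>0$, put $\l_1=\tau_{1,j}/\e_j$ on $[t_j,t_j+\e_j]$ and $\l_1=\e_j$ on $(t_j+\e_j,t_{j+1})$. Put $\l_1=\e_0$ on $[0,t_1)$, and $\l_2=\kappa\l_1$. Let $\tilde E_j$ be the evolution operator from $t_j$ to $t_{j+1}$. We claim that $\tilde E_j\to E_j$ strongly as $\e_j\to0$.

After rescaling $[t_j,t_j+\e_j]$ to unit length, the forms converge to $a_j$ in the norm of bounded forms on $V$, uniformly in time. By the energy estimate, the evolution over this piece converges to $E_j$. On an interval $[r,r']$ inside $[0,T)$, every solution satisfies
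\[
|u(r')-x|^2\leq|u(r)-x|^2+\frac12\sum_i\|x\|_{V_i}^2\int_r^{r'}\l_idt,\qquad x\in V.
\]
So the evolution over the second piece converges strongly to the identity, which proves the claim. The same estimate gives $u(t_1)\to x_0$ as $\e_0\to0$.

Finally, $\int_{t_j}^{t_{j+1}}\l_idt\to\tau_{i,j}$ as $\e_j\to0$. For sufficiently small $\e_0,\e_1,\dots$, the weights are therefore integrable, and Lemma \ref{zeno} applies with $u_0=u(t_1)$. The solution has no limit at $T$, so (iii) fails.
\end{proof}

\section{Applications}

Suppose that the $\Phi_i$ are G\^ateaux differentiable, and let
\[
A(t,x)=-\sum_i\l_i(t)\Phi_i'(x).
\]
This operator is monotone and hemicontinuous. By convexity and evenness,
\[
\Phi_i(x)\leq\<x,\Phi_i'(x)\>\leq\Phi_i(2x),\qquad|\<y,\Phi_i'(x)\>|\leq\Phi_i(y)+\<x,\Phi_i'(x)\>.
\]
Hence (H1)--(H4) hold whenever, for some $f\in\cL$,
\begin{equation}\label{noise}
\|B(t,0)\|^2\leq f(t),\qquad\|B(t,x)-B(t,y)\|^2\leq f(t)\rho(|x-y|^2).
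\end{equation}
Likewise, $A(t,x)+C(t,x,z)$ satisfies (HB1)--(HB3) if $C$ is progressive and $H$-valued, $C(\cdot,0,0)\in L^2(dt\times P;H)$, and
\[
|C(t,x,z)-C(t,y,z')|^2\leq c\big(\rho(|x-y|^2)+\|z-z'\|^2\big).
\]
So only (C) has to be checked. Below, $\cO$ is any bounded open subset of $\R^d$, and the weights are \emph{arbitrary} positive elements of $\cL$.

\subsection{Stochastic Porous Medium Equations}
Let $q_i>1$ with $q=\max_iq_i\geq2$. Consider, with Dirichlet boundary conditions,
\[
du=\sum_{i=1}^m\l_i(t)\Delta(|u|^{q_i-2}u)\,dt+B(t,u)\,dW.
\]
Take $H=W^{-1,2}(\cO)$, $V=L^q(\cO)$ and $\Phi_i(u)=\|u\|_{L^{q_i}}^{q_i}/q_i$. The Dirichlet heat operators $S_k=e^{\Delta/k}$ are nonnegative self-adjoint contractions of $H$, and contractions of each $L^{q_i}$. They map $H$ boundedly into $L^\infty$, and they converge strongly to the identity in $H$ and in $V$. Proposition \ref{crit} applies with $I=\{1\}$ and $\Psi_k(x)=(S_kx,x)/2$. By Theorems \ref{main} and \ref{back}, this equation and its backward counterpart are well posed.

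\subsection{Stochastic Reaction Diffusion Equations}
Consider, with Dirichlet boundary conditions,
\[
du=\big(\l_1(t)\,\mathrm{div}(|\nabla u|^{p-2}\nabla u)-\l_2(t)\beta(u)\big)dt+B(t,u)\,dW
\]
in $H=L^2(\cO)$, in either of two cases:
\begin{itemize}
\item[(a)] $p,q>1$, $\beta(r)=|r|^{q-2}r$, and $V=W_0^{1,p}\cap L^q\cap L^2$;
\item[(b)] $p>d$, $\beta$ is any odd, continuous, nondecreasing function, and $V=W_0^{1,p}\subset L^\infty$.
\end{itemize}
Take
\[
\Phi_1(u)=\frac1p\int_\cO|\nabla u|^pdx,\qquad\Phi_2(u)=\int_\cO\int_0^{u(x)}\beta(r)\,dr\,dx.
\]
Let $S_ku=(-k)\vee u\wedge k$, which is the gradient in $H$ of the convex function
\[
\Psi_k(u)=\int_\cO\int_0^{u(x)}\big((-k)\vee r\wedge k\big)dr\,dx.
\]
Truncation does not increase $|u|$, $\Phi_1$ or $\Phi_2$. Moreover, $S_ku\to u$ in $V$, and $\Phi_2(S_ku)\leq k\beta(k)\mathrm{Vol}(\cO)$. Proposition \ref{crit} applies with $I=\{1\}$. Hence the forward and the backward equation are both well posed.

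Eq.~\eqref{model} is the case $\l_1=|w^1|^a$, $\l_2=|w^2|^b$, after changing the weights on a null set. If $|\varsigma(r)-\varsigma(r')|^2\leq\rho(|r-r'|^2)$, then \eqref{noise} follows from Jensen's inequality. In case (b) one may take, for instance, $\beta(r)=r\exp(\exp r^2)$.

\end{document}
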